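\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\rd{{\mathrm{d}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\spr{\operatorname{sp}}
\newcommand\C{\mathbb{C}}
\newcommand\bL{{\bf L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cE{\mathcal{E}}

\begin{document}

\title{Deformed cluster maps of Dynkin type and the dressing chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which of the birational maps obtained by inserting non-zero parameters into the T-system of a Dynkin diagram are integrable. For the classical types, in every rank, the reduced symplectic map is Liouville integrable if and only if its algebraic entropy is zero, and we list the parameters for which this happens. The list contains the deformed $A_{2N}$ and $D_{2N}$ maps, whose Liouville integrability was known only in low rank. For the exceptional types, the reduced map either has finite order or has positive entropy. Integrability is obtained by identifying the maps with refactorizations of the monodromy matrix of a dressing chain, and the converse by counting the zeros and poles of the iterates.
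\end{abstract}

\section{Introduction}

The T-system of a connected Dynkin diagram of rank $n\geq2$, with Cartan matrix $C=2I-A$, is the case $a_k=b_k=1$ of the system
\begin{equation}\label{deformed}
x_kx_k'=b_k+a_k\prod_{j<k}(x_j')^{A_{kj}}\prod_{j>k}x_j^{A_{kj}},\qquad k=1,\ldots,n .
\end{equation}
In that case the map $\varphi:x\mapsto x'$ is a composition of cluster mutations, and all of its orbits are periodic. This is Zamolodchikov periodicity \cite{FZ}, which in type $A$ amounts to the periodicity of Coxeter's friezes \cite{Cox}. Hone and Kouloukas \cite{HKdef} observed that for arbitrary $a_k,b_k$ the map still preserves the log-canonical presymplectic form of the cluster algebra, so that it reduces to a symplectic map $\hat\varphi$. Periodicity and the Laurent property are lost in general, and the problem is to decide for which diagrams and parameters $\hat\varphi$ is integrable in the Liouville sense.

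Integrable deformations of types $A_2$, $A_3$ and $A_4$ were found in \cite{HKdef}, and of types $B_2$, $B_3$ and $D_4$ by Hone, Kim and Mase \cite{HKM}. The method was to deform the coefficients of the integrals of the periodic map, so the necessary conditions obtained there refer to integrals of a prescribed form. In arbitrary rank, Grabowski, Hone and Kim \cite{GHK} constructed a two-parameter family of type $A_{2N}$ and proved that its algebraic entropy is zero, but they obtained Liouville integrability only for $N\leq3$. Kim \cite{Kim} constructed a two-parameter family of type $D_{2N}$ with zero entropy, and conjectured that it is integrable for all $N$.

Here we treat all Dynkin types and all non-zero parameters. The starting point is an idea from another paper of Hone and Kouloukas \cite{HKkdv}. They proved the integrability of travelling wave reductions of the lattice KdV equation, and of the related cluster maps, by refactorizing the monodromy matrix into that of the Veselov--Shabat dressing chain \cite{VS} and matching the cluster Poisson structures with the brackets of the chain. We find a dressing chain behind (\ref{deformed}), whose parameters are determined by those of the deformation. The link is provided by Adler's recutting of polygons \cite{Adler} (see also \cite{Iz}), in the centroaffine form of Arnold, Fuchs and Tabachnikov \cite{AFT}, who showed that this form preserves the integrals of the chain. Our phase spaces are special subvarieties of the phase space of the chain, and its period may be even, so involution and independence are proved directly. We then show that all remaining deformations have positive entropy or finite order.

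\section{Deformed T-systems and their reductions}\label{setup}

We work over $\C$ and assume throughout that $a_kb_k\neq0$ for all $k$. It is useful to allow slightly more general relations. Let $d_k$ be the greatest common divisor of the $k$th row of $A$, let $F_k$ be a polynomial of degree $d_k$ with $b_k=F_k(0)\neq0$, and define the involution
\begin{equation}\label{mut}
\mu_k:\quad x_k\mapsto F_k(Y_k)/x_k,\qquad Y_k=\prod_jx_j^{A_{kj}/d_k},
\end{equation}
which fixes the other variables. Then $\varphi=\mu_n\circ\cdots\circ\mu_1$ is given by (\ref{deformed}) when $F_k(Y)=a_kY^{d_k}+b_k$. Our convention is that $A_{n-1,n}=2$ in type $B_n$ and $A_{n,n-1}=2$ in type $C_n$, while $A_{21}=3$ in type $G_2$.

Choose rational $\epsilon_k>0$ with $\epsilon_kA_{kj}=\epsilon_jA_{jk}$, and put
$$
\omega=\sum_{k<j}B_{kj}\,\rd\log x_k\wedge\rd\log x_j,
$$
where $B$ is skew-symmetric and $B_{kj}=\epsilon_kA_{kj}$ for $k<j$. The terms containing $x_1$ form a multiple of $\rd\log x_1\wedge\rd\log Y_1$, which changes sign under $\mu_1$. So $\mu_1$ takes $\omega$ to the form attached to the ordering $2,\ldots,n,1$, and after $n$ such steps we get $\varphi^*\omega=\omega$. The rational functions that are constant along $\ker\omega$ are generated by the monomials with exponents in $\mathbb{Z}^n\cap\operatorname{im}B$. Hence, as in \cite{FH,HKdef}, $\varphi$ induces a birational symplectic map $\hat\varphi$ of a torus of dimension $2d=\operatorname{rank}B$.

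The map $\hat\varphi$ is called \emph{Liouville integrable} if it has $d$ independent rational first integrals in involution. Its \emph{algebraic entropy} \cite{BV} is $\cE=\lim_{t\to\infty}t^{-1}\log\deg\hat\varphi^{\,t}$.

We shall use three operations on these maps.
\begin{enumerate}
\item[(a)] Rescaling the $x_k$. Since $\det C\neq0$, every $F_k$ can be made monic.
\item[(b)] Reordering the mutations. Mutations at non-adjacent nodes commute, and conjugation by the first mutation moves it to the end. The diagram is a tree, so these moves connect all orderings.
\item[(c)] Monomial substitutions. In type $D_{n+1}$ (including $D_3=A_3$), the variable $x_nx_{n+1}$ gives a system of type $C_n$ with last polynomial $F_nF_{n+1}$. In type $C_3$, with $\mu_1,\mu_3$ applied consecutively, $x_1x_3$ gives a system of type $G_2$ with the cubic $F_1F_3$. In type $B_n$ with $n\geq3$, $x_n^2$ gives a system of type $C_n$ with last polynomial $F_n^2$.
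\end{enumerate}
Each operation respects the forms $\omega$. Each induces a birational conjugation of the reduced maps, except that in type $B_n$ the old reduced map may be a double cover of the new one. So the entropy is unchanged \cite{DN}, and commuting integrals of the new map pull back to commuting integrals of the old one. We call two maps \emph{equivalent} if these operations bring them to a common form.

Now, for $n\geq2$ and $ab\neq0$, consider the relations
\begin{equation}\label{family}
x_kx_k'=1+x_{k-1}'x_{k+1},\quad k=1,\ldots,n,\qquad x_0=x_0'=a,
\end{equation}
closed in one of two ways:
\begin{align*}
&\text{case {\bf A}:}&&x_{n+1}=b;\\
&\text{case {\bf C}:}&&x_{n+1}=c+\sigma x_{n-1}',\quad\text{where $\sigma=1$, $c\in\C$, or $\sigma=-1$, $c=0$}.
\end{align*}
These are maps of the form (\ref{mut}), of types $A_n$ and $C_n$. For both of them $\omega=\sum_{k=1}^{n-1}\rd\log x_k\wedge\rd\log x_{k+1}$ and $d=\lfloor n/2\rfloor$. Our two main results are as follows.

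\begin{theorem}\label{main1}
In cases {\bf A} and {\bf C}, the reduced map $\hat\varphi$ is Liouville integrable for every $n\geq2$, and $\deg\varphi^t=O(t^2)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\varphi$ be given by (\ref{deformed}).

$\mathbf{(1)}$ In types $A,B,C,D$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\hat\varphi$ is Liouville integrable;
\item[(ii)] $\hat\varphi$ has zero algebraic entropy;
\item[(iii)] $\varphi$ is equivalent to one of the maps (\ref{family}).
\end{enumerate}

$\mathbf{(2)}$ In types $E_6,E_7,E_8,F_4,G_2$, if $a_k^2\prod_jb_j^{A_{kj}}=b_k^2$ for all $k$, then $\hat\varphi$ has finite order. Otherwise it has positive entropy and is not Liouville integrable.
\end{theorem}

Condition (iii) is written out in Table \ref{tab}. The families constructed in \cite{GHK} and \cite{Kim} have zero entropy, so the questions left open there are answered.

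\begin{corollary}
The deformed $A_{2N}$ maps of \cite{GHK} and the reductions of the deformed $D_{2N}$ maps of \cite{Kim} are Liouville integrable for all $N$.
\end{corollary}

\begin{table}[ht]
\centering
\caption{The integrable parameters, in the normalization $a_k=1$. The types $B_2=C_2$, $B_3$ and $C_3$ are equivalent to special cases of $A_3$ and $D_4$.}\label{tab}
\begin{tabular}{l|l}\hline
$A_n$, $n\neq3$ & $b_{k-1}b_{k+1}=b_k^2$ for $1<k<n$\\ \hline
$A_3$ & $b_1b_3=b_2^2$, or $b_1b_3=b_2$, or ($b_1=-b_3$ and $b_2=b_3^2$)\\ \hline
$B_n$, $n\geq4$ & $b_1=\cdots=b_{n-1}=b_n^2$\\ \hline
$C_n$, $n\geq4$ & $b_k=\sigma^{k-1}b_1$ for all $k$, where $\sigma=\pm1$\\ \hline
$D_4$ & $b_1b_3b_4=b_2^2$, and for some $i\neq j$ in $\{1,3,4\}$\\
& either $b_ib_j=b_2$ or ($b_i=-b_j$ and $b_2=b_j^2$)\\ \hline
$D_n$, $n\geq5$ & $b_1=\cdots=b_{n-2}=b_{n-1}b_n$, or\\
& ($b_{n-1}=-b_n$ and $b_k=(-1)^{n-k}b_n^2$ for $k\leq n-2$)\\ \hline
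\end{tabular}
\end{table}

\section{Polygons and the dressing chain}

In this section and the next, $\varphi$ is one of the maps (\ref{family}). The two cases are handled together by setting
$$
\text{{\bf A}:}\quad K=n+3,\quad m=n+1,\quad\sigma=1;\qquad\qquad\text{{\bf C}:}\quad K=n+1,\quad m=n.
$$

\subsection{Polygon coordinates}

Write $[P,Q]$ for the determinant of two vectors in $\C^2$. By a \emph{polygon} we mean a sequence of vectors $P_i$, $i\in\mathbb{Z}$, with
$$
s_i:=[P_i,P_{i+1}]\neq0,\qquad P_{i+K}=\sigma^iGP_i,\qquad\det G=\sigma,
$$
where $G=-I$ in case {\bf A} and $\tr G=c$ in case {\bf C}. The variables and parameters of the dressing chain will be
$$
g_i=\frac{[P_{i-1},P_{i+1}]}{s_{i-1}s_i},\qquad\beta_i=\frac1{s_i^2}.
$$
We have $s_{i+K}=s_i$, $g_{i+K}=\sigma g_i$ and
\begin{equation}\label{three}
P_{i-1}/s_{i-1}+P_{i+1}/s_i=g_iP_i .
\end{equation}
A polygon is \emph{standard} if $s_{-1}=a$, $s_0=\cdots=s_{m-1}=1$ and, in case {\bf A}, $s_{n+1}=b$. Its coordinates are $x_k=[P_{-1},P_k]$ for $0\leq k\leq m$. Thus $x_0=a$, and $x_{n+1}=b$ in case {\bf A}. Put
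$$
z_k=\sum_{j=k}^{m-1}\frac1{x_jx_{j+1}},\qquad 0\leq k\leq m.
$$

\begin{lemma}\label{coords}
Every $x\in(\C^*)^n$ comes from a standard polygon, which is unique up to $SL_2$. For this polygon $g_0=x_1/a$, $g_k=(x_{k-1}+x_{k+1})/x_k$ for $0<k<m$, and
$$
\text{{\bf A}:}\quad g_{n+1}=\frac{x_n}{b},\quad g_{n+2}=z_0;\qquad\qquad\text{{\bf C}:}\quad g_n=\frac{x_{n-1}+c}{x_n}+\sigma z_0 .
$$
\end{lemma}

\begin{proof}
The vectors $u=P_{-1}$ and $e=P_m/x_m$ satisfy $[u,e]=1$. The conditions $[u,P_k]=x_k$ and $s_0=\cdots=s_{m-1}=1$ then say exactly that
\begin{equation}\label{frame}
P_k=x_k(e+z_ku),\qquad0\leq k\leq m.
\end{equation}
In case {\bf C}, the condition $P_n=\sigma GP_{-1}$, together with the determinant and trace of $G$, gives
\begin{equation}\label{Gframe}
Gu=\sigma x_ne,\qquad Ge=ce-u/x_n .
\end{equation}
This proves existence and uniqueness. The formulae for $g_i$ follow by substitution, using $P_{n+2}=-u$, $P_{n+3}=-P_0$ in case {\bf A} and $P_{n+1}=GP_0$ in case {\bf C}.
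\end{proof}

The \emph{recutting} at $i$ (cf.\ \cite{AFT}) replaces each $P_j$ with $j\equiv i\bmod K$ by
$$
P_j^\circ=\frac{s_{j-1}P_{j-1}+s_jP_{j+1}}{[P_{j-1},P_{j+1}]} .
$$
It preserves $G$ and exchanges $s_{i-1}$ with $s_i$. By (\ref{three}), its effect on the $g_j$ is
\begin{equation}\label{adler}
g_{i-1}\mapsto g_{i-1}+\varepsilon,\qquad g_{i+1}\mapsto g_{i+1}-\varepsilon,\qquad\varepsilon=(\beta_i-\beta_{i-1})/g_i,
\end{equation}
with $g_j$ unchanged for $j\not\equiv i\pm1$.

\begin{proposition}\label{recut}
The map $\varphi$ acts on generic standard polygons as follows: recut at $0$; in case {\bf A}, then recut at $-1$; finally, give the vertex numbered $i+1$ the number $i$.
\end{proposition}

\begin{proof}
Following the exchanges of the $s_i$ shows that the new polygon is standard. Renumbering replaces $G$ by $\sigma G$, which has the same determinant and trace. Let $u=P_{-1}$ and $u'=P_0^\circ$, so that $[u,u']=1$. Let $w_1,\ldots,w_{n+1}$ be the vertices numbered $1,\ldots,n+1$ after the first recutting. They are not moved by the second one, and $[w_k,w_{k+1}]=1$ for $1\leq k\leq n$. The new coordinates are $x_k'=[u',w_{k+1}]$ for $0\leq k\leq n$, and the Pl\"ucker relation gives
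$$
x_kx_k'-x_{k-1}'[u,w_{k+1}]=[u,u'][w_k,w_{k+1}]=1,\qquad1\leq k\leq n.
$$
Here $[u,w_{k+1}]=x_{k+1}$. This is clear except when $k=n$ in case {\bf C}, where
$[u,w_{n+1}]=[u,Gu']=\tr G+[u',Gu]=c+\sigma x_{n-1}'$.
\end{proof}

\subsection{Refactorization and Lax pair}

With $D=\operatorname{diag}(1,\sigma)$, define
\begin{equation}\label{mono}
\bL_i=\begin{pmatrix}g_i&\lambda-\beta_{i-1}\\1&0\end{pmatrix},\qquad
\cM_i=\sigma^iD\,\bL_{i+K-1}\cdots\bL_{i+1}\bL_i .
\end{equation}
For $\sigma=1$ this is the monodromy matrix of the dressing chain, in the form used in \cite{HKkdv}. Since $\bL_{i+K}=\sigma D\bL_iD$, we can write
\begin{equation}\label{LN}
\cM_i={\bf N}_i\bL_i,\qquad\cM_{i+1}=\bL_i{\bf N}_i,\qquad\cM_{i+K}=D\cM_iD,
\end{equation}
where ${\bf N}_i$ does not involve $g_i$. In particular, $T(\lambda)=\tr\cM_i$ does not depend on $i$.

\begin{proposition}\label{lax}
The map $\varphi$ has the Lax representation $(\varphi^*\cM_1)\bL_1=\sigma\bL_1\cM_1$. Hence $\varphi^*T=\sigma T$.
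\end{proposition}

\begin{proof}
Write $\bL_i=U(g_i)J(\beta_{i-1})$, where
$U(g)=\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$ and
$J(\beta)=\left(\begin{smallmatrix}0&\lambda-\beta\\1&0\end{smallmatrix}\right)$. With $\varepsilon$ as in (\ref{adler}), there is the refactorization
$$
J(\beta_i)U(g_i)J(\beta_{i-1})=U(-\varepsilon)\,J(\beta_{i-1})U(g_i)J(\beta_i)\,U(\varepsilon).
$$
So recutting at $i$ preserves $\bL_{i+1}\bL_i\bL_{i-1}$. Taking $i=K$, and then $i=K-1$ in case {\bf A}, we see that the recuttings in Proposition \ref{recut} preserve $\cM_2$. After renumbering we get $\varphi^*\cM_1=\sigma\cM_2$, and the result follows from (\ref{LN}).
\end{proof}

Expanding the product for $\cM_0$ expresses $T$ as a sum over the matchings (sets of disjoint edges) of the cycle with vertices $0,\ldots,K-1$:
\begin{equation}\label{match}
T(\lambda)=\sum_jH_j\lambda^j=\sum_{\text{matchings}}\pm\prod_{\text{edges }\{i,i+1\}}(\lambda-\beta_i)\prod_{i\text{ unmatched}}g_i .
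\end{equation}
The sign is $\sigma$ if the edge $\{K-1,0\}$ is used, and $+$ otherwise. By Lemma \ref{coords}, the $H_j$ are Laurent polynomials in $x$. They are first integrals if $\sigma=1$, and their squares are first integrals if $\sigma=-1$.

\section{Liouville integrability}

This section contains the proof of Theorem \ref{main1}.

\subsection{Hamiltonian vector fields}

We first express the cluster form in terms of the dressing chain.

\begin{lemma}\label{form}
Let $\dot P_i$ be an infinitesimal variation of a standard polygon that preserves $G$ and all the $s_i$. Let $X$ be the induced tangent vector to $(\C^*)^n$, and put $\xi_i=[P_i,\dot P_i]$. Then
$$
\iota_X\omega=\sum_{i=0}^{K-1}\xi_i\,\rd g_i .
$$
\end{lemma}

\begin{proof}
Set $\theta_k=\rd\log x_k$ and $\chi_k=\dot x_k/x_k$ for $0\leq k\leq m$. Since $[u,e]=1$, we have $\dot u=pu+qe$ and $\dot e=ru-pe$ for some $p,q,r$. Then $\xi_{K-1}=\sigma\xi_{-1}=\sigma q$, and (\ref{frame}) gives
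$$
\xi_k/x_k^2=qz_k^2-2pz_k-r-\dot z_k,\qquad0\leq k\leq m.
$$
Let $R$ stand for $\xi_{n+2}\,\rd z_0$ in case {\bf A}, and for $\xi_n\,\rd(c/x_n+\sigma z_0)$ in case {\bf C}. The remaining terms in Lemma \ref{coords} are the ratios $x_{k+1}/x_k$ in $g_k$ and $x_k/x_{k+1}$ in $g_{k+1}$, for $0\leq k<m$. Using $z_k-z_{k+1}=1/(x_kx_{k+1})$, we obtain
\begin{align*}
\sum_i\xi_i\,\rd g_i-R&=\sum_{k=0}^{m-1}\Big(\frac{\xi_k}{x_k^2}-\frac{\xi_{k+1}}{x_{k+1}^2}\Big)x_kx_{k+1}(\theta_{k+1}-\theta_k)\\
&=\sum_{k=0}^{m-1}\big(q(z_k+z_{k+1})-2p+\chi_k+\chi_{k+1}\big)(\theta_{k+1}-\theta_k).
\end{align*}
Because $\theta_0=0$ and $z_m=0$, summation by parts gives
$$
\sum_k(z_k+z_{k+1})(\theta_{k+1}-\theta_k)=\sum_k(z_k-z_{k+1})(\theta_k+\theta_{k+1})=-\rd z_0 .
$$
Also $\sum_k(\chi_k+\chi_{k+1})(\theta_{k+1}-\theta_k)=\iota_X\omega+\chi_m\theta_m$. Therefore
$$
\sum_i\xi_i\,\rd g_i=\iota_X\omega+(\chi_m-2p)\theta_m-q\,\rd z_0+R .
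$$
In case {\bf A} we have $\theta_m=0$ and $R=q\,\rd z_0$, as required. In case {\bf C}, since $\sigma c=c$, we have $R=q\,\rd z_0-cq\,\theta_n/x_n$. By (\ref{Gframe}), the $e$-component of $\dot P_n=\sigma G\dot u$ reads $x_n(\chi_n-p)=px_n+cq$, so the extra terms cancel again.
\end{proof}

The variations that we need are supplied by the monodromy matrix. Define
$$
\xi_i(\lambda)=(\cM_{i+1})_{21},\qquad\eta_i(\lambda)=\tfrac12\big((\cM_{i+1})_{11}-(\cM_{i+1})_{22}\big).
$$
From (\ref{LN}) we get $\xi_i=({\bf N}_i)_{11}=\partial T/\partial g_i$, as well as $\xi_{i+K}=\sigma\xi_i$ and $\eta_{i+K}=\eta_i$. We also get $(\cM_i)_{12}=(\lambda-\beta_{i-1})\xi_i$, and comparing the entries of ${\bf N}_i\bL_i$ and $\bL_i{\bf N}_i$ yields
\begin{equation}\label{lenard}
\eta_{i-1}+\eta_i=g_i\xi_i,\qquad(\lambda-\beta_i)\xi_{i+1}-(\lambda-\beta_{i-1})\xi_{i-1}+g_i(\eta_i-\eta_{i-1})=0 .
\end{equation}
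For odd $K$ and $\sigma=1$, these identities encode the bi-Hamiltonian recursion of \cite{VS}.

\begin{proposition}\label{invol}
The functions $H_j$ descend to the reduced torus, where they are in involution.
\end{proposition}

\begin{proof}
Consider the variation
$$
\dot P_i=\frac{\xi_i}{s_i}P_{i+1}-\eta_iP_i=\eta_{i-1}P_i-\frac{\xi_i}{s_{i-1}}P_{i-1},
$$
where the two expressions agree by (\ref{three}) and (\ref{lenard}). It satisfies $\dot P_{i+K}=\sigma^iG\dot P_i$ and $[P_i,\dot P_i]=\xi_i$. Use the first expression for the left entry of a determinant and the second for the right entry. This gives $\dot s_i=0$ and
$$
\dot g_i=\beta_{i-1}\xi_{i-1}-\beta_i\xi_{i+1}+g_i(\eta_i-\eta_{i-1})=\lambda(\xi_{i-1}-\xi_{i+1}).
$$
By Lemma \ref{form}, the induced vector field $X_\lambda$ satisfies $\iota_{X_\lambda}\omega=\rd T(\lambda)$. So $T(\lambda)$ is constant along $\ker\omega$, and $X_\lambda$ projects to its Hamiltonian vector field. Moreover,
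$$
\omega(X_\mu,X_\lambda)=X_\lambda T(\mu)=\lambda W(\lambda,\mu),\qquad
W(\lambda,\mu)=\sum_{i=0}^{K-1}\xi_i(\mu)\big(\xi_{i-1}(\lambda)-\xi_{i+1}(\lambda)\big).
$$
The summand is periodic in $i$, so $W$ is antisymmetric in $\lambda,\mu$. The left-hand side is antisymmetric too. Hence $(\lambda-\mu)W=0$, and so $W=0$.
\end{proof}

\subsection{Independence of the integrals}

\begin{proposition}\label{indep}
The functions $H_2,\ldots,H_{d+1}$ in case {\bf A}, and $H_1,\ldots,H_d$ in case {\bf C}, are algebraically independent.
\end{proposition}

\begin{proof}
Use the coordinates $r_k=x_{k+1}/x_k$, $0\leq k<n$. Replace $x_k$ by $\tau^kx_k$ for $1\leq k\leq n$, and let $\tau\to\infty$. By Lemma \ref{coords}, $g_k=\tau r_k+O(\tau^{-1})$ for $k<n$, and $g_n=O(\tau^{-1})$. In case {\bf A} we also have $g_{n+1}=\tau^n(a/b)r_0\cdots r_{n-1}$ and $g_{n+2}=O(\tau^{-1})$. For each $H_j$ we take the leading coefficient in $\tau$, and then its largest monomial in the lexicographic order with $r_0>r_1>\cdots$. It suffices to show that these monomials are multiplicatively independent. Only matchings with at least $j$ edges contribute to $H_j$ in (\ref{match}).

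In case {\bf C}, the leading order is $\tau^{n+1-2j}$. It is attained by the matchings with $j$ edges that cover the vertex $n$. The largest monomial is $r_0r_1\cdots r_{n-2j}$, and it comes from exactly one matching. These monomials are independent for $1\leq j\leq d$.

In case {\bf A}, a matching that covers $n+1$ contributes $O(\tau^{n+3-2j})$. The others contribute $O(\tau^{2n+2-2j})$, and this higher order is attained exactly when there are $j$ edges, among them $\{n-1,n\}$ and $\{n+2,0\}$. The remaining $j-2$ edges then lie in the path $1,\ldots,n-2$. The largest monomial is $(r_0\cdots r_{n-1})(r_1\cdots r_{n+2-2j})$, again from exactly one matching. These monomials are independent for $2\leq j\leq d+1$.
\end{proof}

Propositions \ref{lax}, \ref{invol} and \ref{indep} show that $\hat\varphi$ is Liouville integrable.

\begin{remark}
For $n=3$ in case {\bf A}, put $p=a^{-1}+x_2^{-1}$ and $q=b^{-1}+x_2^{-1}$. Up to an additive constant,
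$$
H_2=(g_0+g_2+g_4)(g_1+g_3+g_5)=(px_1+qx_3)\Big(p\,\frac{1+ax_2}{x_1}+q\,\frac{1+bx_2}{x_3}\Big),
$$
which is a function of the reduced variables $x_2$ and $x_3/x_1$. This is the family $b_1b_3=b_2^2$ in Table \ref{tab}. The $A_3$ family of \cite{HKdef,HKM} is a different one, $b_1b_3=b_2$, and belongs to case {\bf C} through $A_3=D_3$.
\end{remark}

\subsection{Hankel determinants and degree growth}

To bound the degrees we expand an eigenvector of $\cM_1$ as a continued fraction, much as is done for the Volterra maps in \cite{HRV}. Put $\zeta=\lambda-1$ and $\gamma_t=(\varphi^t)^*g_1$, and write $\cM_1=(M_{ij})$. Since $\beta_0=1$, the second column of $\cM_1$ vanishes at $\zeta=0$.

At $\lambda=1$, only edges incident to the vertex $K-1$ contribute to (\ref{match}). So $T(1)$ is the product of $g_1\cdots g_{m-1}$ and a Laurent polynomial, and the latter contains the monomial $x_n/x_2$ in case {\bf A} and $x_1x_{n-1}/x_n$ in case {\bf C}. Thus $T(1)\neq0$, and the equation
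$$
M_{21}f^2+(M_{11}-M_{22})f-M_{12}=0
$$
has a unique solution $f=\sum_{j\geq1}f_j\zeta^j$. By induction, $T(1)^{2j-1}f_j$ is a polynomial of degree at most $2j-1$ in the coefficients of $\cM_1$. Define
$$
\Delta_{-1}=\Delta_0=1,\qquad\Delta_{2k-1}=\det(f_{i+j-1})_{i,j=1}^k,\qquad\Delta_{2k}=\det(f_{i+j})_{i,j=1}^k .
$$

\begin{proposition}\label{hankel}
For $t\geq0$ we have $\gamma_t=(-1)^t\Delta_t^2/(\Delta_{t-1}\Delta_{t+1})$. Moreover, $\deg\varphi^t=O(t^2)$.
\end{proposition}

\begin{proof}
The vector $(-f,1)^T$ spans the eigenline of $\cM_1$ for the unique eigenvalue that vanishes at $\zeta=0$. By Proposition \ref{lax}, its image $(\zeta-\gamma_0f,-f)^T$ under $\bL_1$ spans the corresponding eigenline of $\varphi^*\cM_1$. Therefore
$$
f=\frac{\zeta}{\gamma_0+\varphi^*f}=\cfrac{\zeta}{\gamma_0+\cfrac{\zeta}{\gamma_1+\cdots}}\,,
$$
and the first claim is Stieltjes' formula \cite{St} for the partial denominators of such a fraction. The entries of $\Delta_t$ have a common denominator and numerators of degree $O(t)$, so $\deg\gamma_t=O(t^2)$.

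Subtracting consecutive relations (\ref{family}) gives $(x_{k-1}'+x_{k+1}')/x_k'=(x_k+x_{k+2})/x_{k+1}$ for $1\leq k<n$. Hence
$$
\gamma_{k-1}x_k=x_{k-1}+x_{k+1},\qquad1\leq k\leq n.
$$
In case {\bf A} this linear system determines $x$ from $\gamma_0,\ldots,\gamma_{n-1}$. Indeed, a solution of the recurrence that vanishes at $k=0$ is a multiple of $[P_0,P_k]$, and $[P_0,P_{n+1}]=abz_0\neq0$. In case {\bf C}, the scaling used for Proposition \ref{indep} gives $x_k'\sim\tau^kax_{k+1}/x_1$ and $\gamma_{k-1}\sim\tau r_k$ for $1\leq k<n$. Thus $\gamma_{n-1}\sim\tau^{-1}(1/r_{n-1}+\sigma/r_0)$, and $\gamma_0,\ldots,\gamma_{n-1}$ are algebraically independent.

In both cases, each $x_k$ is a root of a monic polynomial over $\C(\gamma_0,\ldots,\gamma_{n-1})$. Applying $(\varphi^t)^*$ produces a monic polynomial whose coefficients have degree $O(t^2)$. The order of a pole of a root is bounded by the largest order of pole of the coefficients, so $(\varphi^t)^*x_k$ has degree $O(t^2)$.
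\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{The remaining deformations}

\subsection{A lower bound for the entropy}

The substitutions (c) of Section \ref{setup} bring every map to one of the \emph{basic types}
$$
A_n\ (n\neq3),\quad C_n\ (n\neq3),\quad E_6,\quad E_7,\quad E_8,\quad F_4,\quad G_2,
$$
with general polynomials $F_k$. For such a map put $\kappa_k=\prod_jb_j^{A_{kj}/d_k}$. Define the \emph{defect} $\delta_k$ to be the number of roots $\rho$ of $F_k$, counted with multiplicity, such that $\kappa_k/\rho$ is not a root of $F_k$. These are the roots whose singularities are not confined at the first opportunity. If $F_k=Y+b_k$, then $\delta_k=0$ when $\kappa_k=b_k^2$, and $\delta_k=1$ otherwise. The matrix
$$
Q=\operatorname{diag}(\delta_k/d_k)\,AC^{-1}=\operatorname{diag}(\delta_k/d_k)\,(2C^{-1}-I)
$$
has non-negative entries. We write $\spr Q$ for its spectral radius.

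\begin{theorem}\label{bound}
For a map of basic type with Coxeter number $h$, we have $\spr Q\leq\exp\big((h+\tfrac32)\cE\big)$. In particular, if $\cE=0$ then $\spr Q\leq1$, and so $Q_{kk}\leq1$ for every $k$.
\end{theorem}

The proof is given in Appendix \ref{appa}. To pass from entropy to Liouville integrability we need one general fact, which is deduced from standard results in Appendix \ref{appb}.

\begin{lemma}\label{zero}
A Liouville integrable birational symplectic map has zero algebraic entropy.
\end{lemma}

\subsection{The classical types}

We prove part $\mathbf{(1)}$ of Theorem \ref{main2}. Theorem \ref{main1} gives (iii)$\Rightarrow$(i), and Lemma \ref{zero} gives (i)$\Rightarrow$(ii). So suppose that $\cE=0$. We may assume that the map has basic type $A_n$, $C_n$ or $G_2$, with monic $F_k$. The entries of $C^{-1}$ used below can be read from the tables in \cite{Bou}.

First consider any map of type $A_n$ or $C_n$, with $n=3$ allowed, for which
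\begin{equation}\label{geom}
b_{k-1}b_{k+1}=b_k^2,\qquad1<k<n .
\end{equation}
Write $b_k=p^2q^{2k}$ and replace $x_k$ by $pq^kx_k$. In type $A_n$ this gives case {\bf A}, with $a=1/p$ and $b=1/(pq^{n+1})$. In type $C_n$, suppose in addition that $\delta_n=0$. Since $\kappa_n=b_{n-1}$, the rescaled quadratic has constant term $1$, and its set of roots is invariant under $\rho\mapsto1/\rho$. So it is $1+cY+Y^2$ or $1-Y^2$, and we are in case {\bf C}. It remains to reach one of these two situations from each basic type.

\emph{Type $A_n$, $n\neq3$.} For $1<k<n$ we have $(C^{-1})_{kk}=k(n+1-k)/(n+1)>1$. Hence $\delta_k=0$ for these $k$, which is (\ref{geom}).

\emph{Type $C_n$, $n\geq4$.} Here $Q_{kk}=(2k-1)\delta_k$ for $k<n$, and $Q_{nn}=(n-1)\delta_n/2$. Hence (\ref{geom}) holds and $\delta_n=0$.

\emph{Type $C_2$.} Here $Q=\left(\begin{smallmatrix}\delta_1&\delta_1\\ \delta_2&\delta_2/2\end{smallmatrix}\right)$, so $\spr Q\leq1$ forces $\delta_1\delta_2=0$. If $\delta_2=0$ we are done. If $\delta_1=0$, then $F_2=(Y+b')(Y+b'')$ with $b'b''=b_1^2$. The map then arises by (c) from the $A_3$ map with polynomials $Y+b'$, $Y+b_1$, $Y+b''$, which satisfies (\ref{geom}).

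\emph{Type $G_2$.} Here $Q_{11}=3\delta_1$ and $Q_{22}=\delta_2$, so $F_2(0)=b_1^2$ and $\delta_2\leq1$. Thus at least two roots of $F_2$, counted with multiplicity, are sent to roots by $\rho\mapsto b_1/\rho$. If one of them is not fixed, take it together with its image; otherwise take two fixed ones. This gives $F_2=(Y+b')R(Y)$, where $R$ is a monic quadratic with an invariant set of roots. The map arises by (c) from the $C_3$ map with polynomials $Y+b'$, $Y+b_1$, $R$, which satisfies (\ref{geom}) and has $\delta_3=0$.

This proves (ii)$\Rightarrow$(iii). The conditions found are necessary and sufficient, and writing them in terms of the original parameters gives Table \ref{tab}. \qed

\begin{remark}
The integrable $A_6$ family in \cite{GHK} is stated with three parameters. By the first row of Table \ref{tab}, at most two of them can be independent modulo rescaling.
\end{remark}

\subsection{The exceptional types}

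The conditions in part $\mathbf{(2)}$ of Theorem \ref{main2} are unchanged by rescaling, so let $a_k=1$. In types $E_6,E_7,E_8,F_4$ every $d_k$ equals $1$, and the smallest diagonal entries of $C^{-1}$ are $4/3$, $3/2$, $2$, $2$ respectively. In type $G_2$ with $F_2=Y^3+b_2$, we have $\delta_2=0$ if $b_1^3=b_2^2$, and $\delta_2=3$ otherwise. So in all five types, $\prod_jb_j^{A_{kj}}\neq b_k^2$ implies $Q_{kk}>1$. Theorem \ref{bound} and Lemma \ref{zero} then show that $\cE>0$ and that $\hat\varphi$ is not Liouville integrable.

Suppose instead that equality holds for every $k$. In the notation of (\ref{bip}) below, the functions $y_{k,t}=Y_{k,t}^{d_k}/b_k$ satisfy
$$
y_{k,t-1}y_{k,t+1}=\prod_j(1+y_{j,t})^{A_{kj}} .
$$
Every solution of this Y-system has period $2(h+2)$ in $t$, by \cite[Theorem 1.1]{FZ}. The $y_{k,t}$ generate a subfield of finite index in the function field of the reduced torus, so $\hat\varphi$ has finite order. \qed

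\section{Conclusions}

The integrable deformations of the classical T-systems all come from the dressing chain. Up to equivalence they are recuttings of polygons, with scalar monodromy in case {\bf A} and with monodromy of fixed trace in case {\bf C}. This description gives a Lax pair, commuting integrals and a Hankel determinant formula in every rank. The inverse Cartan matrix explains why there are no other examples: with zero entropy, a defect can occur only at a node where its diagonal entry is small, and the exceptional diagrams have no such node. We have not considered parameters that vanish or depend on time. It would also be natural to extend the classification to the T-systems attached to pairs of Dynkin diagrams.

\appendix

\section{Proof of Theorem \ref{bound}}\label{appa}

The idea of comparing the numbers of zeros and poles that occur in singularity patterns is due to Halburd \cite{Hal}. To apply it for all parameter values we need to know every pattern that can occur, and for this we use the invariant differential forms.

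Colour the nodes of the diagram alternately, and order the mutations by colour. The iterates are then functions $x_{k,t}$, with the parity of $t$ fixed by the colour of $k$, which satisfy
\begin{equation}\label{bip}
x_{k,t-1}x_{k,t+1}=F_k(Y_{k,t}),\qquad Y_{k,t}=\prod_jx_{j,t}^{A_{kj}/d_k}.
\end{equation}
The cluster ${\bf x}_t$ consists of the $n$ variables with time index $t$ or $t+1$. \emph{Step $t$} is the passage from ${\bf x}_{t-1}$ to ${\bf x}_t$, and $Y_{k,t}$ is a monomial in each of these two clusters. Up to sign, $\omega$ and $\Omega=\bigwedge_k\rd\log x_k$ have the same expressions in every cluster. The rows of $B$ are now non-zero multiples of those of $A$, so $\ker B=\ker A$.

Two facts about the basic types are checked by inspection. First, no two rows of $A$ are proportional. Second, $\ker A=0$ except in type $E_7$ and in types $A_n,C_n$ with $n\geq5$ odd. In those types $\ker A$ is spanned by a vector with entries of both signs, whose support consists of at least three pairwise non-adjacent nodes.

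Let $\nu$ run over the prime divisors of $(\mathbb{P}^1)^n$, with coordinates ${\bf x}_0$, regarded as valuations. The $2n$ divisors on which a coordinate is $0$ or $\infty$ are \emph{boundary} divisors, and the others are \emph{interior}. Let $|\nu|\geq1$ be the sum of the partial degrees of the equation of $\nu$. In this appendix the degree of a rational function is
$$
\deg f=\sum_\nu|\nu|\max(\nu(f),0)=\sum_\nu|\nu|\max(-\nu(f),0).
$$
For fixed $\nu$, let $v(t)\in\mathbb{Z}^n$ be the vector of valuations of ${\bf x}_t$. We identify the basis vectors $e_k$ with the simple roots. We say that there is a \emph{cancellation} at $(k,t)$ if $\nu(Y_{k,t}-\rho)>0$ for some root $\rho$ of $F_k$. A step without cancellations acts at the mutated nodes by
\begin{equation}\label{trop}
v_k\mapsto\min\big(0,(Av)_k\big)-v_k .
\end{equation}
When $v\leq0$, this is the product of the simple reflections at those nodes.

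\begin{lemma}\label{local}
Each $v(t)$ is either $me_j$ with $m\geq0$, or $-m\alpha$ with $m$ a positive integer and $\alpha$ a positive root. If there is a cancellation at $(k,t)$, at a root $\rho$ of multiplicity $\ell$, then $\nu$ is interior, $\nu(Y_{k,t}-\rho)=1$, and
$$
v(t-1)=a^-e_k,\qquad v(t)=a^+e_k,\qquad a^-+a^+=\ell .
$$
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_r$ be multiplicatively independent monomials in one cluster, with $\nu(f_i-\rho_i)>0$ for some constants $\rho_i\neq0$. Complete them to $n$ independent monomials. Then $\Omega$ is a constant multiple of
$$
\prod_{i\leq r}\frac{f_i-\rho_i}{f_i}\;\bigwedge_{i\leq r}\rd\log(f_i-\rho_i)\wedge\bigwedge_{i>r}\rd\log f_i .
$$
A wedge product of logarithmic differentials has at most a simple pole. Hence
\begin{equation}\label{disc}
\sum_{i\leq r}\nu(f_i-\rho_i)\leq1+\operatorname{ord}_\nu\Omega,
\end{equation}
and the right-hand side is $1$ for interior divisors and $0$ for boundary divisors. So a cancellation at $(k,t)$ requires $\nu$ to be interior and $\nu(Y_{k,t}-\rho)=1$. Since no two rows of $A$ are proportional, there is no other cancellation in the same step.

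Suppose there is such a cancellation. Let ${\bf x}$ be ${\bf x}_{t-1}$ or ${\bf x}_t$, with valuation vector $v$, and let $\pi$ be a local equation of $\nu$. The monomial ${\bf x}^{Bv}$ is a unit at $\nu$, and $\omega$ differs from $\pm\,\rd\log\pi\wedge\rd\log{\bf x}^{Bv}$ by a form that is regular at $\nu$. But $\omega$ itself is regular at $\nu$, so ${\bf x}^{Bv}$ is constant on the divisor. By (\ref{disc}), $Bv$ must be proportional to the exponent vector of $Y_{k,t}$, that is, to $Be_k$. Thus
\begin{equation}\label{ker}
v\in\mathbb{Q}e_k+w\quad\text{for some }w\in\ker A .
\end{equation}

We now use induction, starting from $v(0)\in\{0,\pm e_j\}$. The two directions of time are symmetric, so we go forwards. The rule (\ref{trop}) sends $me_j$ to $\pm me_j$. It sends $-m\alpha$ to $-m\alpha'$ with $\alpha'$ a positive root, unless $\alpha=e_j$ with $j$ mutated, in which case the result is $me_j$. So steps without cancellations preserve the stated form.

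If there is a cancellation at $(k,t)$, apply (\ref{ker}) to $v=v(t-1)$, whose entries have one sign and whose support is connected. Suppose that $w\neq0$. Since $w$ has entries of both signs, $k$ lies in its support. The support of $v$ is then that of $w$, possibly with $k$ removed, and this is disconnected. Hence $w=0$ and $v(t-1)=a^-e_k$, and (\ref{bip}) gives $v(t)=(\ell-a^-)e_k$.
\end{proof}

We say that a \emph{wave} of multiplicity $m>0$ starts at $(j,s)$ if $x_{j,s}$ is defined and $v(s+1)=-me_j$. To follow a wave we use the classical fact that the alternating product of $h$ factors, each the product of all simple reflections of one colour, is a reduced expression for the longest element $w_0$ of the Weyl group (see \cite[Ch.~V, \S6]{Bou} or \cite[\S2]{FZ}). Define $j^*$ by $w_0e_j=-e_{j^*}$. Start from $\alpha_1=e_j$ and apply the two factors alternately, beginning with the colour opposite to that of $j$. This produces positive roots $\alpha_1,\ldots,\alpha_h=e_{j^*}$, followed by $-e_{j^*}$.

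Along a wave we have
\begin{equation}\label{wave}
v(s+r)=-m\alpha_r,\qquad1\leq r\leq h .
\end{equation}
Indeed, by Lemma \ref{local}, a cancellation in step $s+r+1$ would force $\alpha_r=e_k$ for a mutated node $k$. Then $\alpha_{r+1}$ would be negative, which is impossible for $r<h$. The vectors $v(s)$ and $v(s+h+1)$ are positive multiples of simple roots, so different waves for the same $\nu$ occupy disjoint time intervals. Reversing time in (\ref{wave}) shows that if $x_{k,t}$ is defined and $v(t)=-me_k$ with $m>0$, then a wave of multiplicity $m$ starts at $(k^*,t-h)$.

Let $N_{j,s}$ be the sum of $|\nu|\,m$ over all $\nu$ for which a wave, of multiplicity $m$, starts at $(j,s)$. The boundary divisor $x_j=0$ has a wave starting at $(j,0)$ or $(j,1)$, so for each $j$ some $N_{j,s}$ is positive.

We first count the poles of $Y_{k,t}$. Split $\alpha_r=p_{j,r}+p_{j,r+1}$ by colour, so that $mp_{j,r}$ lists the orders of the poles at time $s+r$. Then $p_{j,1}=p_{j,h+1}=0$, $p_{j,2}=e_j$, $p_{j,h}=e_{j^*}$, and $p_{j,r-1}+p_{j,r+1}=Ap_{j,r}$ for $2\leq r\leq h$. Summing over $r$ gives
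\begin{equation}\label{total}
\sum_{r=2}^hp_{j,r}=C^{-1}(e_j+e_{j^*}).
\end{equation}
Adding up the poles that lie in waves, we find
\begin{equation}\label{lower}
d_k\deg Y_{k,t}\geq\sum_j\sum_{r=2}^hN_{j,t-r}\,(Ap_{j,r})_k,
\end{equation}
where $N_{j,s}=0$ if $x_{j,s}$ is not defined.

Next we count the zeros of $Y_{k,t}-\rho$, where $\rho$ is a root of $F_k$ of multiplicity $\ell$ and $\kappa_k/\rho$ is not a root. Let $\nu$ be such a zero. It is simple, and we take $a^\pm$ as in Lemma \ref{local}. Suppose that $a^+>0$. Step $t+1$ mutates the colour opposite to that of $k$, so by the lemma it has no cancellation, and $v(t+1)=a^+e_k$. For each neighbour $j$ of $k$, the function $Y_{j,t+1}$ vanishes on $\nu$, so $x_{j,t}x_{j,t+2}=b_j$ there. Hence $Y_{k,t+2}=\kappa_k/\rho$ on $\nu$. In step $t+2$ the lemma allows a cancellation only at $k$, and the choice of $\rho$ rules this out. Thus $v(t+2)=-a^+e_k$, and a wave of multiplicity $a^+$ starts at $(k,t+1)$.

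In the same way, if $a^->0$ then $v(t-3)=-a^-e_k$, and a wave of multiplicity $a^-$ starts at $(k^*,t-h-3)$. The positive parts of $a^+$ and $a^-$ add up to at least $\ell$. Different roots $\rho$ give different divisors, and $\deg(Y_{k,t}-\rho)=\deg Y_{k,t}$. Summing over $\nu$ and $\rho$, we obtain
\begin{equation}\label{upper}
\delta_k\deg Y_{k,t}\leq N_{k,t+1}+N_{k^*,t-h-3}.
\end{equation}

Each $Y_{k,t}$ is the pullback, under $\hat\varphi^{\lfloor t/2\rfloor}$, of a fixed function on the reduced torus. Also $\hat\varphi$ is a product of two involutions, so it is conjugate to its inverse. Therefore $\sum_tq^{|t|}\deg Y_{k,t}$ converges for $0<q<e^{-\cE/2}$. By (\ref{lower}), the numbers
$$
U_j=\sum_sq^{|s|}(N_{j,s}+N_{j^*,s})
$$
are then finite, and we have seen that they are positive. Multiply (\ref{lower}) and (\ref{upper}) by $q^{|t|}$, sum over $t$, and use (\ref{total}). The result is
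$$
q^h(QU)_k\leq\delta_k\sum_tq^{|t|}\deg Y_{k,t}\leq q^{-h-3}U_k .
$$
Since $Q\geq0$ and $U>0$, this implies $\spr Q\leq q^{-2h-3}$. Letting $q$ tend to $e^{-\cE/2}$ proves the theorem. \qed

\section{Proof of Lemma \ref{zero}}\label{appb}

We quote two results. By the product formula of Dinh and Nguy\^en \cite{DN}, the entropy is unchanged under a generically finite semiconjugacy, and a birational map that preserves each fibre of a rational fibration has the same entropy as its restriction to a very general fibre. By Faltings and W\"ustholz \cite{FW}, every closed regular $1$-form on a smooth quasi-projective complex variety is the pullback of an invariant form under a morphism to a connected commutative algebraic group.

Some iterate $f$ of the given map preserves each irreducible component of a general level set of the integrals. Let $Z$ be a very general component. The Hamiltonian vector fields of the integrals form a commuting $f$-invariant frame on an open subset of $Z$, so the dual $1$-forms $\vartheta_1,\ldots,\vartheta_d$ are closed and $f$-invariant. Taking a product of $d$ groups, we obtain a rational map $\psi$ from $Z$ to a commutative algebraic group $\Gamma$, and invariant forms $\varpi_i$ with $\psi^*\varpi_i=\vartheta_i$.

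The map $\psi\circ f-\psi$ pulls every $\varpi_i$ back to zero. Let $V$ be the closure of its image. The differences of points of $V$ generate a closed connected subgroup $\Gamma_0$, which is the image of some $V^{2r}$ under the alternating sum. So the $\varpi_i$ vanish on $\Gamma_0$, and they descend to $\Gamma/\Gamma_0$. After replacing $\Gamma$ by this quotient, $\psi\circ f-\psi$ is constant. The map $\psi$ is generically finite onto its image, because the $\vartheta_i$ are independent. Hence $f|_Z$ is semiconjugate, by a generically finite map, to the restriction of a translation. The translations of $\Gamma$ form an algebraic family, so their degrees are bounded. Therefore $f|_Z$ has zero entropy, and so does the given map. \qed

\end{document}
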